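\documentclass[pre,aps,onecolumn,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Synchronization in the quantum Kuramoto model: exact onset and order parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Synchronization appears in large populations of oscillators as a phase transition, and the Kuramoto model is its standard solvable example. For the quantum version of the model, in which each phase is coupled to an Ohmic bath, only the critical coupling has been estimated, either semiclassically or at strong damping and assuming a continuous transition. Here we obtain the critical coupling for arbitrary mass, damping, positive temperature and $\hbar$, and prove that it separates nonlinear stability from instability of the incoherent state. Quantum fluctuations do not always delay the onset: they can lower it by an arbitrarily large factor. For small mass and friction larger than $\hbar/\pi$, we prove that the transition is continuous for every even unimodal frequency distribution. In the overdamped limit we also find the whole synchronization diagram, from a self-consistency equation that is a trace of a one-dimensional Schr\"odinger operator. At zero temperature it becomes a closed quantum version of Kuramoto's equation, with critical exponents that differ from the classical ones.
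\end{abstract}

\maketitle

\section{Introduction}

Populations of rhythmic units, from pacemaker cells to Josephson junctions, fall into step once their interaction overcomes the spread of their natural frequencies. The Kuramoto model \cite{Kuramoto} reduces this phenomenon to phases with a sinusoidal coupling. Much of its success comes from being solvable: the critical coupling, the order of the transition and the degree of coherence all follow from one self-consistency equation.

Hermoso de Mendoza, Pach\'on, G\'omez-Garde\~nes and Zueco \cite{HPGZ} brought the model to the quantum domain by attaching a Caldeira--Leggett bath \cite{CL} to each phase. At high temperature and damping, and to first order in a quantumness parameter $\Lambda$, they found
\begin{equation}\label{semi}
K_{\rm c}=(1+\Lambda)K_{\rm c}^{\rm cl},
\end{equation}
where $K_{\rm c}^{\rm cl}$ is the classical critical coupling. Delmonte, Romito, Santoro and Fazio \cite{DRSF} extended the calculation to all temperatures at strong damping, by linearizing the stationary self-consistency condition. They assumed a continuous transition, and noted that deciding its order requires a third-order expansion. Both works find that quantum fluctuations hinder synchronization, which is also the picture drawn in a recent review \cite{Review}.

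Our aim is to solve the quantum model to an extent comparable with the classical one. We determine the onset as a sharp dynamical threshold at any damping, show that its quantum shift can have either sign, settle the order of the transition at small mass, and compute the overdamped order parameter at all couplings. The last step uses the exact results of Bazhanov, Lukyanov and Zamolodchikov (BLZ) for a single dissipative particle in a tilted cosine potential \cite{BLZ1,BLZ2}, the second of which extends work of Dorey and Tateo \cite{DT}. What we add to them is the solution of the collective problem.

Section \ref{sec:cl} recalls the classical model, and Sec.~\ref{sec:q} gives the exact equation for the quantum order parameter. The transition is analyzed in Sec.~\ref{sec:onset} and the synchronized state in Sec.~\ref{sec:r}. We conclude in Sec.~\ref{sec:disc}. The proofs are in the Appendices.

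\section{The classical Kuramoto model}\label{sec:cl}

With inertia and thermal noise $\xi_i$, the phases obey
\begin{equation}
m\ddot\theta_i+\eta\dot\theta_i=\eta\omega_i+\frac KN\sum_{j=1}^N\sin(\theta_j-\theta_i)+\xi_i .
\end{equation}
We write $\gamma=\eta/m$ and $D=k_BT/\eta$. Throughout, the frequency density $g(\omega)$ is even and nonincreasing for $\omega>0$, which we call unimodal. Its Fourier transform is $\phi(t)=\int g(\omega)e^{i\omega t}d\omega$. The order parameter is $Z=N^{-1}\sum_je^{i\theta_j}$, and $r=|Z|$.

For $N\to\infty$, incoherence loses stability at \cite{Sakaguchi,AS}
\begin{equation}\label{Kcl}
\frac1{K_{\rm c}^{\rm cl}}=\frac12\int_0^\infty G(t)\,e^{-W_{\rm cl}(t)}\phi(t)\,dt,\qquad
G(t)=\frac{1-e^{-\gamma t}}{\eta},\qquad W_{\rm cl}(t)=D[t-mG(t)].
\end{equation}
For $m=T=0$ the synchronized state solves Kuramoto's equation
\begin{equation}\label{Kura}
\frac\eta K=\int_{-\pi/2}^{\pi/2}\cos^2\!\vartheta\;g\Big(\frac{Kr}{\eta}\sin\vartheta\Big)d\vartheta .
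\end{equation}
If $g(0)-g(\omega)\asymp|\omega|^p$ near the origin, it gives $r\asymp(K-K_{\rm c}^{\rm cl})^{1/p}$. Here $\asymp$ means that the ratio of the two sides stays between positive constants. For a uniform $g$, $r$ jumps at the onset \cite{Pazo}. For $m=0$, $T>0$ and a Lorentzian $g$ of half-width $\Delta$, one has \cite{Munyaev}
\begin{equation}\label{Bessel}
r=\frac{I_{1+\Delta/D}(Kr/k_BT)}{I_{\Delta/D}(Kr/k_BT)} .
\end{equation}

\section{Quantization of the Kuramoto model}\label{sec:q}

We use the system-bath Hamiltonian of Refs.~\cite{HPGZ,DRSF},
\begin{equation}
H=\sum_i\Big(\frac{\pi_i^2}{2m}-\eta\omega_i\theta_i\Big)-\frac{K}{2N}\sum_{i,j}\cos(\theta_i-\theta_j)
+\frac12\sum_{i,\alpha}\big[P_{i\alpha}^2+\omega_\alpha^2(Q_{i\alpha}-\lambda_\alpha\theta_i)^2\big],
\end{equation}
with Ohmic baths of friction $\eta$. As in those works, the infinite population is described by the mean-field equations. Each rotor feels the potential $-{\rm Re}(\bar he^{i\theta})$, with
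\begin{equation}\label{mf}
h(t)=KZ(t)+f(t),\qquad Z(t)=\int d\omega\,g(\omega)\langle e^{i\theta(t)}\rangle_\omega .
\end{equation}
The external field $f$ is used to perturb the population.

In the incoherent state $h=0$, the phase is uniformly distributed and its increments are stationary and Gaussian \cite{FLO}. For $t>0$ one has $[\theta(t),\theta(0)]=-i\hbar G(t)$, and half the variance of $\theta(t)-\theta(0)$ is
\begin{equation}\label{W}
W(t)=\frac{\hbar\eta}{\pi}\int_0^\infty\frac{\coth(\hbar\nu/2k_BT)\,(1-\cos\nu t)}{\nu(m^2\nu^2+\eta^2)}\,d\nu .
\end{equation}
With the Matsubara frequencies $\nu_n=2\pi nk_BT/\hbar$, two parameters measure the quantum effects:
\begin{equation}\label{par}
\epsilon=\frac{\hbar}{2\pi\eta}=\frac D{\nu_1},\qquad
\Lambda=\frac{2k_BT}{m}\sum_{n\ge1}\frac1{\nu_n(\nu_n+\gamma)}=2\epsilon\big[\Psi(1+\gamma/\nu_1)+{\rm C}\big].
\end{equation}
Here $\Psi$ is the digamma function and ${\rm C}$ is Euler's constant. The sum $\Lambda$ is the parameter in Eq.~\eqref{semi}. Neither $\epsilon$ nor $\Lambda$ will be assumed small.

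\subsection{The equation for the order parameter}

Starting from incoherence, the order parameter is exactly
\begin{equation}\label{series}
Z(t)=\sum_{k\ {\rm odd}}\sum_{\sigma}\int_{t>t_1>\dots>t_k}\!\!d^kt\;\phi(\tau)\,e^{-S}\prod_{j=1}^k\frac{-\sigma_j}{\hbar}\sin[\pi\epsilon Y(t_j)]\,h_{\sigma_j}(t_j).
\end{equation}
We have set $t_0=t$, $\sigma_0=1$, $h_+=\bar h$ and $h_-=h$. The signs $\sigma_j=\pm1$ obey $\sum_{j=0}^k\sigma_j=0$, and
\begin{equation}
\tau=\sum_j\sigma_jt_j,\qquad S=-\sum_{l<j}\sigma_l\sigma_jW(t_l-t_j),\qquad
Y(t')=\sum_{l:\,t_l>t'}\sigma_l\big(1-e^{-\gamma(t_l-t')}\big).
\end{equation}
The derivation, given in Appendix \ref{app:A}, has three steps: (i) expand $e^{i\theta(t)}$ in nested commutators, (ii) evaluate them with the Weyl relations, and (iii) average over the bath and the frequencies. Expansions of this kind are standard for a single particle \cite{FZ,BLZ1}.

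For $T>0$ we show that the series converges \emph{uniformly in time} when $h$ is small. Thus a small constant real field produces, at long times, the response
\begin{equation}\label{R}
R(h)=\sum_{n\ge1}(-1)^{n-1}\chi_{2n-1}h^{2n-1}=\chi_1h-\chi_3h^3+\cdots .
\end{equation}
Up to a global rotation, the stationary states are the solutions of $r=R(Kr)$.

\section{The transition to synchronization in the quantum model}\label{sec:onset}

We first locate the onset (Appendix \ref{app:B}).

\medskip\noindent{\bf Result 1.} \emph{For any $m,\eta,T,\hbar>0$ and any unimodal $g$, the formula}
\begin{equation}\label{Kc}
\frac1{K_{\rm c}}=\chi_1=\frac1\hbar\int_0^\infty\sin\!\big[\pi\epsilon(1-e^{-\gamma t})\big]\,e^{-W(t)}\,\phi(t)\,dt
\end{equation}
\emph{defines a finite, positive $K_{\rm c}$. Let the population be incoherent until $t=0$. If $0<K<K_{\rm c}$, there are $\mu,c>0$ such that any field $|f(t)|\le\delta e^{-\mu t}$ with small enough $\delta$ gives $r(t)\le c\,\delta e^{-\mu t}$. If $K>K_{\rm c}$, there are $\mu,r_0>0$ such that, for every $\delta>0$, some field $|f(t)|\le\delta e^{-\mu t}$ drives $r(t)$ above $r_0$.}\medskip

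The formula of Ref.~\cite{DRSF} corresponds to replacing the sine by $\pi\epsilon$. At weak damping the sine changes sign, and one might expect an oscillatory instability to come first. Detailed balance in the baths rules this out.

We next compare with the classical model at the same $m$, $\eta$, $T$ and $g$.

\medskip\noindent{\bf Result 2.} \emph{(a) If $\phi\ge0$, as for Lorentzian or Gaussian frequencies, then $K_{\rm c}>K_{\rm c}^{\rm cl}$. If also $\epsilon<1$,}
\begin{equation}\label{sand}
1<\frac{K_{\rm c}}{K_{\rm c}^{\rm cl}}\le e^{\Lambda}\,\frac{\pi\epsilon}{\sin\pi\epsilon}.
\end{equation}
\emph{(b) If $g$ is uniform on $[-b,b]$ with $b=\hbar/2m$, then $K_{\rm c}/K_{\rm c}^{\rm cl}\to0$ as $\eta,T\to0$ at fixed $m$ and $\hbar$.}\medskip

Part (b) has a simple origin. The coupling changes the angular velocity in steps of $\hbar/m=2b$. One step carries a rotor from one edge of the distribution to the other at no cost in kinetic energy. This is the nesting behind the Peierls instability, also known for fermions in optical cavities \cite{cavity}. Here it makes quantum mechanics favor synchronization.

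For $\epsilon<1/2$ and $m\to0$, Eq.~\eqref{Kc} can be evaluated with the limit \eqref{Wlim} below. A Lorentzian gives
\begin{equation}\label{KcL}
K_{\rm c}\simeq e^{\Lambda}\,\frac{2\pi k_BT}{\sin\pi\epsilon}\,
\frac{\Gamma(1-\epsilon+\Delta/\nu_1)}{\Gamma(1-2\epsilon)\,\Gamma(\epsilon+\Delta/\nu_1)} .
\end{equation}
For small $\epsilon$ at fixed $D$ and $\Delta$, this is $2\eta(D+\Delta)e^\Lambda[1+O(\epsilon^2)]$. The factor $1+\Lambda$ of Eq.~\eqref{semi} is therefore the beginning of $e^\Lambda$.

The order of the transition is fixed by the sign of $\chi_3$ (Appendix \ref{app:C}).

\medskip\noindent{\bf Result 3.} \emph{Fix $\eta$, $T>0$, $0<\epsilon<1/2$ and any unimodal $g$. There is $m_0>0$ such that $\chi_3>0$ for $m<m_0$. The synchronized branch then bifurcates continuously towards $K>K_{\rm c}$, with}
\begin{equation}\label{pitch}
r\simeq\Big(\frac{K-K_{\rm c}}{K_{\rm c}^4\,\chi_3}\Big)^{1/2}.
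\end{equation}

This establishes the assumption made in Ref.~\cite{DRSF}. A restriction on the mass is natural, since inertia can make the classical transition discontinuous \cite{Munyaev}.

\section{Analytical expression for the order parameter}\label{sec:r}

From now on $0<\epsilon<1/2$. Each coefficient $e^{n\Lambda}\chi_{2n-1}$ has a finite limit as $m\to0$, and the resulting series has a positive radius of convergence (Appendix \ref{app:C}). The \emph{overdamped model} is defined by these limits, with $e^\Lambda$ replaced by its asymptotic form
\begin{equation}\label{Om}
e^\Lambda=(\Omega/2\nu_1)^{2\epsilon},\qquad\Omega=2e^{\rm C}\gamma .
\end{equation}
It describes the scaling regime in which $e^{-\Lambda}K$ and $e^{\Lambda/2}r$ stay finite as $m\to0$. As in Ref.~\cite{BLZ1}, the stationary response at larger $h$ is the sum of the series, that is, its analytic continuation along the positive axis.

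On the real line, introduce
\begin{equation}\label{Hs}
\mathcal H_s=-\nu_1^2\partial_x^2+U_s(x),\qquad U_s(x)=\Omega^2e^{2x}+s\,w(x),\qquad
w(x)=\frac{e^{2\epsilon x}}{\eta^2\,\Gamma(1+\epsilon)^2}.
\end{equation}
Let $g$ be a mixture of centered Gaussians, with variance $\Sigma^2$ drawn from any probability law. This class contains the Lorentzian of Ref.~\cite{HPGZ}, the Gaussian of Ref.~\cite{DRSF}, and the Voigt, Student and Laplace densities. Define $M_g(t)$ as the average over $\Sigma^2$ of $(1-2\Sigma^2t)^{-1/2}$, taken to be zero when $2\Sigma^2t\ge1$. Appendix \ref{app:D} proves the following.

\medskip\noindent{\bf Result 4.} \emph{For $T>0$ and such a $g$, the stationary states of the overdamped model with $r>0$ are the solutions of}
\begin{equation}\label{main}
\frac1K=\Phi(K^2r^2),\qquad
\Phi(s)=2k_BT\int_0^\infty dt\,M_g(t)\,{\rm Tr}\big[w\,e^{-t\mathcal H_s}\big].
\end{equation}
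\emph{The function $\Phi$ is analytic and decreases strictly to zero on $[0,\infty)$. Hence there is no solution for $K\le K_{\rm c}=1/\Phi(0)$, and exactly one for each $K>K_{\rm c}$. It is analytic in $K$ and vanishes as $(K-K_{\rm c})^{1/2}$.}\medskip

The stationary diagram thus has no jumps and no coexisting branches. For the Lorentzian, Eq.~\eqref{main} reads
\begin{equation}\label{Lor}
\frac1K=2k_BT\sum_{j\ge1}\frac1{K^2r^2+h_j^2},\qquad
h_j^2=\Big(\frac\Omega D\Big)^{2\epsilon}\big[k_BT\,\Gamma(1+\epsilon)\big]^2E_j ,
\end{equation}
where the $E_j$ are the levels of the radial anharmonic oscillator
\begin{equation}\label{osc}
-\partial_y^2+y^{2/\epsilon-2}+\frac{l(l+1)}{y^2},\qquad y>0,
\end{equation}
with $l=\Delta/D-1/2$ and eigenfunctions behaving as $y^{l+1}$ at the origin. As $\epsilon\to0$ the potential becomes a hard wall and the $E_j$ become squared zeros of a Bessel function. Equation \eqref{Lor} is then the partial-fraction expansion of Eq.~\eqref{Bessel}.

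In Eq.~\eqref{Hs} the temperature plays the role of Planck's constant, so the limit $T\to0$ is explicit. Taking it in the response of each rotor, and then averaging over frequencies, gives our last result.

\medskip\noindent{\bf Result 5.} \emph{At $T=0$, for every bounded unimodal $g$, the overdamped self-consistency equation is}
\begin{equation}\label{zero}
\frac1K=\frac{\hbar}{2\pi}\int_{-\infty}^\infty dx\,w(x)\int_{-\pi/2}^{\pi/2}d\vartheta\;g\big(\sqrt{U_s(x)}\,\sin\vartheta\big),\qquad s=K^2r^2 .
\end{equation}
\emph{It has exactly one solution $r>0$ for $K>K_{\rm c}$ and none otherwise, where}
\begin{equation}\label{Kc0}
\frac\eta{K_{\rm c}}=\frac{\sin(\pi\epsilon)\,\Gamma(\frac12-\epsilon)}{2\sqrt\pi\,\Gamma(1+\epsilon)\,\Omega^{2\epsilon}}\int d\omega\,g(\omega)\,|\omega|^{2\epsilon-1}.
\end{equation}
\emph{The transition is always continuous. If $g(0)-g(\omega)\asymp|\omega|^p$ near the origin, with $p>0$ and $p\ne2-4\epsilon$, then}
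\begin{equation}\label{beta}
r\asymp(K-K_{\rm c})^\beta,\qquad\beta=\max\Big\{\frac12,\ \frac{1-\epsilon}{p+2\epsilon}\Big\}.
\end{equation}
\emph{If $g$ is constant near the origin, then $\beta=1/2$.}\medskip

As $\epsilon\to0$, the variable $e^{\epsilon x}$ becomes confined to $(0,1)$ and Eq.~\eqref{zero} reduces to Eq.~\eqref{Kura}. The critical behavior, however, changes at any $\epsilon>0$. The classical jump of the uniform distribution disappears, and all classical exponents $1/p<1/2$ are replaced by $1/2$. For a cusped density with $p<2-4\epsilon$, the exponent varies continuously with $\hbar/\eta$.

\section{Discussion}\label{sec:disc}

The quantum Kuramoto model keeps much of the solvability of its classical counterpart. Its onset is given by one integral at any damping. Its overdamped order parameter follows from one scalar equation, in which an anharmonic oscillator takes the place of the Bessel functions.

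The role of quantum fluctuations is richer than the first correction suggests. They delay synchronization whenever $\phi\ge0$, which covers the distributions studied in Refs.~\cite{HPGZ,DRSF}. For a distribution with sharp edges they can advance it. At zero temperature they also change the nature of the transition.

Our results concern the mean-field equations, and Result 1 concerns small perturbations. Results 1--3 are derived directly from the Hamiltonian model. Results 4 and 5 use the two BLZ identities stated in Appendix \ref{app:D}, together with their definition of the stationary response at large field. We have not proved relaxation to these synchronized states or their stability. Nor have we treated the synchronized phase for $\epsilon\ge1/2$, or its global uniqueness at $T>0$ beyond Gaussian mixtures.

\appendix

\section{The quantum Kuramoto model: technical details}\label{app:A}

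\subsection{Expansion of the order parameter}

Let $\theta(t)$ evolve with $h=0$. The perturbation $V(t)=-\frac12\sum_\sigma h_\sigma(t)e^{i\sigma\theta(t)}$ is bounded. If $h$ vanishes in the distant past, the Heisenberg operator of $e^{i\theta}$ is therefore the norm-convergent series
\[
\sum_k\Big(\frac i\hbar\Big)^k\int_{t>t_1>\dots>t_k}d^kt\,[V(t_k),\dots[V(t_1),e^{i\theta(t)}]\dots].
\]
For $X=\sum_{l<j}\sigma_l\theta(t_l)$ we have $[\theta(t_j),X]=2\pi i\epsilon Y(t_j)$. The Weyl relations give
\[
\frac i\hbar[V(t_j),e^{iX}]=\sum_{\sigma_j}\frac{-\sigma_j}{\hbar}\sin[\pi\epsilon Y(t_j)]\,h_{\sigma_j}(t_j)\,e^{i[X+\sigma_j\theta(t_j)]}.
\]
The average of the final exponential vanishes unless $\sum_l\sigma_l=0$. In that case
\[
\sum_l\sigma_l\theta(t_l)=\omega\tau+\eta^{-1}\int Y(t')\xi(t')\,dt',
\]
where $\xi$ is the Gaussian bath force. The average is then $e^{i\omega\tau-S}$, and integrating over $g$ gives Eq.~\eqref{series}.

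The symmetrized spectrum of $\xi$ is $\eta\hbar\nu\coth(\hbar\nu/2k_BT)\ge2\eta k_BT$, so
\begin{equation}\label{Sb}
S\ge D\int Y(t')^2dt'.
\end{equation}

\subsection{A bound uniform in time}

Let $\mathcal K_k$ be the integrand of order $k$ in Eq.~\eqref{series}, without the fields. With $\mu_0=\min(D/8,\gamma/2)$ and $c_1=\sqrt3\,(4/D+1/\gamma)/\eta$, we claim that
\begin{equation}\label{bound}
\sum_\sigma\int d^kt\;|\mathcal K_k|\,e^{\mu_0(t-t_k)}\le c_1^k .
\end{equation}
Define the gaps $u_j=t_{j-1}-t_j$ and the charges $q_j=\sigma_0+\dots+\sigma_{j-1}$. Going backwards in time by $u$ inside gap $j$, we have $dY/du=\gamma(q_j-Y)$. We estimate
\[
J=\int_0^\infty du\,|Y(u)|\,\mathcal E(u),\qquad\mathcal E(u)=\exp\Big(\mu_0u-D\int_0^uY^2\Big),
\]
for any integer $q_j$ and any $Y(0)$. Outside the strip $|Y|<1/2$, we have $|Y|\le2Y^2$ and $\mu_0\le DY^2/2$.

If $q_j\ne0$, the total time spent in the strip is at most $\gamma^{-1}\ln3$. Hence $\mathcal E\le\sqrt3\exp(-\frac D2\int_0^uY^2)$, and $J\le\sqrt3\,(4/D+1/\gamma)$.

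If $q_j=0$, the time before entering the strip contributes at most $4/D$, and $\mathcal E\le1$ on entry. Afterwards $Y$ decays at rate $\gamma\ge2\mu_0$, which contributes at most $1/\gamma$.

Now use Eq.~\eqref{Sb}, $|\phi|\le1$ and $|\sin\pi\epsilon Y|/\hbar\le|Y|/2\eta$. Integrating successively over $u_k,\dots,u_1$, with two signs at each step, proves Eq.~\eqref{bound}.

\subsection{The phase variance}

Insert $\hbar\nu\coth(\hbar\nu/2k_BT)=2k_BT[1+2\sum_{n\ge1}\nu^2/(\nu^2+\nu_n^2)]$ into Eq.~\eqref{W}. The first term gives $W_{\rm cl}$. The others are nonnegative and sum to
\begin{equation}\label{Wdec}
W-W_{\rm cl}=\Lambda-2\epsilon\,\kappa*\ell,\qquad\kappa(t)=\frac\gamma2e^{-\gamma|t|},\qquad\ell(t)=-\ln(1-e^{-\nu_1|t|}).
\end{equation}
In particular $0\le W-W_{\rm cl}\le\Lambda$. For $t>0$ and $m\to0$,
\begin{equation}\label{Wlim}
W(t)-\Lambda\to Dt-2\epsilon\,\ell(t)=2\epsilon\ln{\rm sh}(t),\qquad{\rm sh}(t):=2\sinh(\nu_1t/2).
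\end{equation}

\section{Critical coupling value}\label{app:B}

We follow the Volterra approach to Landau damping in the classical model \cite{SMM,Landau}. Write Eq.~\eqref{series} as $Z=\chi*h+\mathcal N[h]$, where $\mathcal N$ collects the orders $k\ge3$ and
\[
\chi=\phi\,\chi^0,\qquad\chi^0(t)=\hbar^{-1}\sin[\hbar G(t)/2]\,e^{-W(t)}\qquad(t>0).
\]
By Eq.~\eqref{bound}, the Laplace transform $\hat\chi(z)$ is analytic for ${\rm Re}\,z>-\mu_0$ and vanishes at infinity there.

\subsection{The dispersion relation}

At $\omega=0$, the correlation function of a free rotor is
\[
\langle e^{i\theta(t)}e^{-i\theta(0)}\rangle=e^{-W(t)-i\hbar G(t)/2}=\int P(E)\,e^{-iEt}dE .
\]
The function $P$ is a probability density obeying detailed balance, $P(-E)=e^{-\hbar E/k_BT}P(E)$ \cite{IN}. Thus
\[
\chi^0(t)=\int_0^\infty\rho(E)\sin(Et)\,dE,\qquad\rho(E)=\hbar^{-1}(1-e^{-\hbar E/k_BT})P(E).
\]
The correlation decays exponentially, so $P$ is analytic and $\rho>0$ for almost every $E>0$.

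For $a\ge0$, let $g_a$ be the convolution of $g$ with a Lorentzian of half-width $a$, with $g_0=g$. It is unimodal, being a convolution of even unimodal densities, and its transform is $\phi(t)e^{-a|t|}$. For $y>0$, Fourier inversion gives
\begin{equation}\label{Im}
-{\rm Im}\,\hat\chi(a+iy)=\frac\pi2\int_0^\infty\rho(E)\,\big[g_a(E-y)-g_a(E+y)\big]\,dE>0 .
\end{equation}
Indeed, the bracket is nonnegative and its integral is $\int_{-y}^yg_a>0$.

It follows that every root of $K\hat\chi(z)=1$ with ${\rm Re}\,z\ge0$ is real. Letting $y\to0$ in Eq.~\eqref{Im} gives $\hat\chi'(a)\le0$. Since $\hat\chi$ is analytic, nonconstant and zero at infinity, it is positive and strictly decreasing on $[0,\infty)$. With $K_{\rm c}=1/\hat\chi(0)$, there is no root with ${\rm Re}\,z\ge0$ for $K<K_{\rm c}$, and a single root $z_0>0$ for $K>K_{\rm c}$.

\subsection{Nonlinear stability and instability}

We use the Paley--Wiener theorem \cite{GLS}. If $e^{-at}\chi$ is integrable and $K\hat\chi\ne1$ on ${\rm Re}\,z\ge a$, then $1-K\chi*$ has the inverse $1+\mathcal R*$, with $e^{-at}\mathcal R$ integrable on $t>0$. We also note that the $k$th term of Eq.~\eqref{series} on an interval of length $L$ is at most $(2L\sup|h|/\hbar)^k/k!$. By Gronwall's inequality, Eq.~\eqref{mf} therefore has at most one locally bounded solution.

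Let $K<K_{\rm c}$. The theorem applies with $a=-\mu$ for some $0<\mu<\mu_0$. Use the norm $\|h\|=\sup_{t\ge0}e^{\mu t}|h(t)|$, with $h=0$ for $t<0$. In each term bound the earliest field by $\|h\|e^{-\mu t}e^{\mu_0(t-t_k)}$ and the others by $\|h\|$. Equation \eqref{bound} gives $\|\mathcal N[h]\|=O(\|h\|^3)$, with Lipschitz constant $O(\delta^2)$ on a ball of radius $O(\delta)$. Hence
\[
h=(1+\mathcal R*)\big(f+K\mathcal N[h]\big)
\]
is a contraction for small $\|f\|\le\delta$. Its solution satisfies $\|h\|=O(\delta)$, and so does $Z=(h-f)/K$.

Let $K>K_{\rm c}$. For $t\le0$ and $f=0$, look for $h=h_0e^{z_0t}+v$, with a small fixed $h_0>0$ and the norm $\sup_{t\le0}e^{-3z_0t}|v(t)|$. The equation is $v-K\chi*v=K\mathcal N[h]$. The theorem with $a=3z_0$, together with Eq.~\eqref{bound}, again gives a contraction, and $v=O(h_0^3)$.

Now set this $h$ to zero for $t<-L$. The truncated field solves Eq.~\eqref{mf} on $[-L,0]$, with a source $f_L$ equal to $K$ times the terms of Eq.~\eqref{series} that have $t_k<-L$. By Eq.~\eqref{bound},
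\[
|f_L(t)|\le{\rm const}\times e^{-z_0L}\,e^{-\mu_0(t+L)} .
\]
This perturbation is arbitrarily small for large $L$, yet $r(0)\ge h_0/2K$. Shifting time by $L$ completes the proof of Result 1.

\subsection{Comparison with the classical onset}

For $t>0$ we have $\sin(\hbar G/2)<\hbar G/2$. If $\epsilon<1$, we also have $\sin(\hbar G/2)\ge(\hbar G/2)\sin(\pi\epsilon)/\pi\epsilon$. Together with $0\le W-W_{\rm cl}\le\Lambda$, these inequalities prove Result 2(a).

For (b), $\phi(t)=\sin(bt)/bt$. The function $G(t)e^{-W_{\rm cl}(t)}/t$ decreases from $1/m$ to zero. The second mean value theorem applied to Eq.~\eqref{Kcl} then gives $K_{\rm c}^{\rm cl}\ge mb^2$ for all $\eta$ and $T$.

On the quantum side, $\coth x\le1+1/x$ gives $W(t)\le k_BTt^2/2m+O(\eta\ln\eta^{-1})$ at fixed $t$. Thus $W\to0$ and $\hbar G/2\to bt$ as $\eta,T\to0$. For every $a>0$, dominated convergence yields
\[
\frac1{K_{\rm c}}\ge\hat\chi(a)\longrightarrow\int_0^\infty e^{-at}\,\frac{\sin^2bt}{\hbar bt}\,dt=\frac1{4\hbar b}\ln\Big(1+\frac{4b^2}{a^2}\Big).
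\]
Since $a$ is arbitrary, $K_{\rm c}\to0$.

\section{The overdamped limit and the order of the transition}\label{app:C}

\subsection{Limit of the coefficients}

We need an electrostatic inequality of Onsager type \cite{Onsager}. For $a\ge0$, let $\ell_a(t)=\ell(|t|+a)$. By convexity it is a positive superposition of triangles,
\[
\ell_a(t)=\int_0^\infty(L-|t|)_+\,\ell_a''(L)\,dL .
\]
Consider $2n$ times $t_j$, and let $d_j$ be the distance from $t_j$ to its nearest neighbor. The matrix $(L-|t_l-t_j|)_+$ is positive semidefinite, and every index with $d_j\ge L$ decouples from the rest. Hence
\[
2\sum_{l<j}\sigma_l\sigma_j(L-|t_l-t_j|)_+\ge-L\,\#\{j:d_j<L\}.
\]
Integrating over $L$ and using $d\,|\ell_a'(d)|\le1$ gives
\begin{equation}\label{Ons}
-\sum_{l<j}\sigma_l\sigma_j\ell_a(t_l-t_j)\le\frac12\sum_j[\ell(d_j)+1]\le n+\sum_{j=1}^{2n-1}\ell(u_j).
\end{equation}

The function $\ell(t)$ differs from $\max\{0,-\ln\nu_1|t|\}$ by a bounded amount. Therefore $|\kappa*\ell-\ell_{1/\gamma}|$ is at most a constant plus
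\[
\frac12\int d\zeta\,e^{-|\zeta|}\,\Big|\ln\frac{|\gamma t+\zeta|}{\gamma|t|+1}\Big| ,
\]
which is bounded in $\gamma t$. By Eq.~\eqref{Wdec}, $W=\Lambda+D|t|-2\epsilon\ell_{1/\gamma}+O(1)$, uniformly in $t$ and in $\gamma\ge\nu_1$.

For neutral signs, $\sum_{l<j}\sigma_l\sigma_j=-n$ and $\sum_{l<j}\sigma_l\sigma_j|t_l-t_j|=-\sum_jq_j^2u_j$. Equation \eqref{Ons} then gives
\begin{equation}\label{dom}
e^{n\Lambda-S}\le C_n\prod_{j=1}^{2n-1}(1-e^{-\nu_1u_j})^{-2\epsilon}\,e^{-Dq_j^2u_j}.
\end{equation}
If $q_j=0$, the corresponding sine is $O(e^{-\gamma u_j})$. For $\epsilon<1/2$ the integrand thus has an integrable majorant independent of $\gamma\ge\nu_1$.

As $m\to0$ we have $Y(t_j)\to q_j$, so only sequences with all $q_j\ge1$ survive. Also $\prod_{j\ge1}(-\sigma_j)=(-1)^{n-1}$ and $\tau=\sum_jq_ju_j$. By dominated convergence, $e^{n\Lambda}\chi_{2n-1}\to\int_0^\infty\phi(\tau)k_n(\tau)\,d\tau$, where
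\begin{equation}\label{kn}
k_n(\tau)=\hbar^{1-2n}\sum_{\sigma:\,q_j\ge1}\prod_{j=1}^{2n-1}\sin(\pi\epsilon q_j)\int d^{2n-1}u\;\delta\Big(\tau-\sum_jq_ju_j\Big)\prod_{l<j}{\rm sh}(t_l-t_j)^{2\epsilon\sigma_l\sigma_j}.
\end{equation}
For the limiting integrand, Eq.~\eqref{Ons} with $a=0$ gives the bound \eqref{dom} with $C_n=e^{2\epsilon n}$. There are at most $4^n$ sign sequences, so for some $c_2$
\begin{equation}\label{L1}
\int_0^\infty|k_n(\tau)|\,d\tau\le c_2^n .
\end{equation}

\subsection{Sign of the cubic coefficient}

For $n=2$ only the sequence $(+,+,-,-)$ survives. Put $u=\tau v$, with $v_1+2v_2+v_3=1$. Then $k_2(\tau)$ is a positive constant times $\sin^2(\pi\epsilon)\sin(2\pi\epsilon)\,\tau^2\int dv\,\mathcal W(\tau v)$, where
\[
\mathcal W(u)=\left[\frac{{\rm sh}(u_1)}{{\rm sh}(u_1+u_2)}\;\frac{{\rm sh}(u_3)}{{\rm sh}(u_2+u_3)}\;\frac1{{\rm sh}(u_2)\,{\rm sh}(u_1+u_2+u_3)}\right]^{2\epsilon}.
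\]
For $0\le a<b$, the product formula for the hyperbolic sine gives
\[
\Big(\frac{b\sinh a\tau}{a\sinh b\tau}\Big)^{2\epsilon}=\exp\Big[-2\epsilon\sum_{n\ge1}\int_{a^2}^{b^2}\frac{\tau^2\,dy}{\pi^2n^2+y\tau^2}\Big].
\]
The exponent is minus a Bernstein function of $\tau^2$, so the left side is completely monotone in $\tau^2$ \cite{SSV}. Up to a positive constant, $\mathcal W(\tau v)$ is $\tau^{-4\epsilon}$ times four such factors, two of them with $a=0$. It is therefore completely monotone in $\tau^2$, and it vanishes at infinity. By Bernstein's theorem it is a positive superposition of Gaussians $e^{-c\tau^2}$ with $c>0$.

Every unimodal $g$ is a mixture of uniform densities on intervals $[-b,b]$, and
\[
\int_0^\infty\tau^2\,\frac{\sin b\tau}{b\tau}\,e^{-c\tau^2}d\tau=\frac{\sqrt\pi}{4c^{3/2}}\,e^{-b^2/4c}>0 .
\]
The integrals can be exchanged because $k_2$ is integrable. Thus $\int\phi k_2>0$, and $\chi_3>0$ for small $m$. The implicit function theorem applied to $1/K=\chi_1-\chi_3K^2r^2+\cdots$ gives Result 3.

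\section{The self-consistency equation}\label{app:D}

\subsection{The two BLZ identities}

BLZ consider an entire function $A_+(\lambda,p)$ of $\lambda^2$, with $\ln A_+=-\sum_na_n(p)\lambda^{2n}$. Their parameter $g=\beta^2$ is our $\epsilon$. We use the following results, for $0<\epsilon<1/2$ and real $z>0$.

(i) Equations (2.22), (A.1) and (A.2) of Ref.~\cite{BLZ1} express $a_n$ through the integrals in Eq.~\eqref{kn}. In our notation,
\begin{equation}\label{B1}
\int_0^\infty e^{-z\tau}k_n(\tau)\,d\tau=\frac n\pi\,\frac{\sin^{2n}\pi\epsilon}{(\hbar\nu_1)^{2n-1}}\;a_n\Big(\frac z{2\nu_1}\Big).
\end{equation}

(ii) The main result of Ref.~\cite{BLZ2} is
\begin{equation}\label{B2}
A_+(\lambda,p)=\prod_{j\ge1}\Big(1-\frac{\varrho\lambda^2}{E_j}\Big),\qquad\varrho=(2/\epsilon)^{2-2\epsilon}\,\Gamma(1-\epsilon)^2 .
\end{equation}
Here the $E_j\asymp j^{2-2\epsilon}$ are the levels of the operator \eqref{osc} with $l=2p/\epsilon-1/2$.

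Equation \eqref{B2} gives $na_n=\varrho^n\sum_jE_j^{-n}$. With Eqs.~\eqref{Om} and \eqref{B1}, and $\hbar\nu_1=2\pi k_BT$,
\begin{equation}\label{mom}
e^{-n\Lambda}\int_0^\infty e^{-z\tau}k_n(\tau)\,d\tau=2k_BT\sum_jh_j^{-2n},
\end{equation}
where $h_j$ is given by Eq.~\eqref{Lor} with $l=z/D-1/2$. A Lorentzian has $\phi(\tau)=e^{-\Delta\tau}$ for $\tau>0$. Setting $z=\Delta$ and summing the series \eqref{R} proves Eq.~\eqref{Lor}.

\subsection{Average over frequencies}

The substitution $y=(\Omega e^x/D)^\epsilon$, with wave function $y^{1/2}\psi$, maps $(\mathcal H_0+z^2)\psi=h_j^2w\psi$ onto the eigenvalue problem \eqref{osc}. So the $h_j^{-2}$ are the eigenvalues of the positive trace-class operator $B=w^{1/2}(\mathcal H_0+z^2)^{-1}w^{1/2}$. The resolvent identity gives, for $s\ge0$,
\begin{equation}\label{res}
\sum_j\frac1{s+h_j^2}={\rm Tr}\big[B(1+sB)^{-1}\big]=\int_0^\infty e^{-z^2t}\,\Theta(t,s)\,dt,\qquad\Theta(t,s)={\rm Tr}\big[we^{-t\mathcal H_s}\big].
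\end{equation}
By the Feynman--Kac formula,
\begin{equation}\label{FK}
\Theta(t,s)=\frac1{\nu_1\sqrt{4\pi t}}\int dx\,w(x)\;\mathbb E\exp\Big[-\int_0^tU_s(x+\nu_1\mathsf b_u)\,du\Big],
\end{equation}
where $\mathsf b_u$ is a Brownian bridge with variance $2u(t-u)/t$. Since $U_s$ is affine in $s$ and $w>0$, $\Theta$ is the Laplace transform in $s$ of a positive measure on $(0,\infty)$.

Let $\Theta_n(t)=(-\partial_s)^{n-1}\Theta(t,0^+)/(n-1)!$, which is nonnegative. By monotone convergence, Eq.~\eqref{res} gives $\int e^{-z^2t}\Theta_n\,dt=\sum_jh_j^{-2n}$. We compare this with Eq.~\eqref{mom}, using
\[
e^{-z\tau}=\int_0^\infty e^{-z^2t}\,\mathcal P_t(\tau)\,dt,\qquad\mathcal P_t(\tau)=\frac{\tau\,e^{-\tau^2/4t}}{2\sqrt\pi\,t^{3/2}} .
\]
Uniqueness of the Laplace transform gives, for almost every $t$,
\begin{equation}\label{sub}
2k_BT\,\Theta_n(t)=e^{-n\Lambda}\int_0^\infty\mathcal P_t(\tau)\,k_n(\tau)\,d\tau .
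\end{equation}
Changing variable to $1/4t$ shows that
\[
e^{-\Sigma^2\tau^2/2}=\int_0^{1/2\Sigma^2}\frac{\mathcal P_t(\tau)\,dt}{\sqrt{1-2\Sigma^2t}} .
\]
Thus $\phi(\tau)=\int M_g(t)\mathcal P_t(\tau)\,dt$ for every Gaussian mixture. Integrating Eq.~\eqref{sub} against $M_g$, which Eq.~\eqref{L1} permits, gives
\[
\frac{(-1)^{n-1}}{(n-1)!}\,\Phi^{(n-1)}(0^+)=e^{-n\Lambda}\int_0^\infty\phi\,k_n\,d\tau\le(e^{-\Lambda}c_2)^n .
\]
Hence $\Phi$ is the Laplace transform of a finite, nonzero, positive measure on $(0,\infty)$ that has an exponential moment. It is therefore analytic in a neighborhood of $[0,\infty)$, with $\Phi'<0$ and $\Phi(\infty)=0$. Its Taylor series is the overdamped series for $R(h)/h$ at $s=h^2$. This proves Result 4.

\subsection{Zero temperature}

As $T\to0$ we have $\nu_1\to0$, while $k_BT/\nu_1=\hbar/2\pi$ is fixed. Apply Jensen's inequality to the integral over $u$ in Eq.~\eqref{FK}, and shift $x$. Since $\mathbb E\,e^{-2D\mathsf b_u}\le e^{D^2t}$, this gives
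\[
\nu_1\sqrt{4\pi t}\;\Theta(t,s)\le e^{D^2t}\int dx\,w\,e^{-tU_s}.
\]
Fatou's lemma gives the matching lower limit. By dominated convergence in Eq.~\eqref{res}, the response for $\phi(\tau)=e^{-z\tau}$ tends to
\begin{equation}\label{one}
\frac{R}{h}=\frac\hbar{2\pi}\int\frac{w(x)\,dx}{\sqrt{U_s(x)+z^2}} .
\end{equation}
The responses are Stieltjes functions of $z^2$, so the convergence extends to ${\rm Re}\,z>0$ by Vitali's theorem. Integrals of this form are known for the zero-temperature current of a single junction \cite{FS}.

A rotor of frequency $\omega$ corresponds to $z=0^+-i\omega$. The imaginary part of Eq.~\eqref{one} is odd in $\omega$ and drops out of the average. The real part comes from $U_s>\omega^2$. Averaging it over $g$, with $\omega=\sqrt{U_s}\sin\vartheta$, gives Eq.~\eqref{zero}. At $s=0$, integrating over $x$ first gives a beta function and Eq.~\eqref{Kc0}. This is finite because $g$ is bounded and $0<\epsilon<1/2$.

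Let $\Phi_0(s)$ be the right side of Eq.~\eqref{zero}, and let
\[
\mathcal G(V)=\int_{-\pi/2}^{\pi/2}g(\sqrt V\sin\vartheta)\,d\vartheta .
\]
This function is nonincreasing and tends to zero, so $d\Pi=-d\mathcal G$ is a finite positive measure on $(0,\infty)$. Let $w_s(V)$ be the value of $w$ at the point where $U_s=V$. Exchanging integrals,
\[
\Phi_0(s)=\frac{\hbar}{4\pi\epsilon}\int w_s(V)\,d\Pi(V).
\]
We have $w_0(V)\propto V^\epsilon$, and the ratio $\varphi=w_s/w_0$ solves
\[
\varphi^{1/\epsilon}+y\,\varphi=1,\qquad y=s\,w_0(V)/V .
\]
This ratio decreases strictly from $1$ to $0$ as $y$ grows. Hence $\Phi_0$ is continuous and decreases strictly to zero, which proves existence, uniqueness and continuity at the onset.

Moreover $1-\varphi\asymp\min(1,y)$, so
\begin{equation}
K-K_{\rm c}\asymp\Phi_0(0)-\Phi_0(s)\asymp\int\min\big(V^\epsilon,\,sV^{2\epsilon-1}\big)\,d\Pi(V).
\end{equation}
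If $g(0)-g(\omega)\asymp|\omega|^p$, then $\Pi((0,V])\asymp V^{p/2}$ for small $V$. For $p>2-4\epsilon$, or for $g$ constant near the origin, $\int V^{2\epsilon-1}d\Pi$ is finite and the right side is $\asymp s$. For $p<2-4\epsilon$, splitting the integral at $V_*=s^{1/(1-\epsilon)}$ shows that it is $\asymp V_*^{p/2+\epsilon}$. With $s=K^2r^2$, these two cases give Eq.~\eqref{beta} and complete the proof of Result 5.

\end{document}
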